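\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\PP}{\mathrm{P}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\area}{\mathrm{area}}

\title[Universality of Horton's laws]{Universality of Horton's laws for drainage networks converging to the Brownian Web}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a class of drainage networks whose paths may cross and may be dependent before they coalesce. It contains Howard's model, its generalization by Coletti and Valle, and systems of nonsimple coalescing random walks. We prove that the streams of high Horton--Strahler order have a scaling limit. The limit is the same for every network in the class and is a measurable function of the Brownian Web. Consequently Horton's laws of stream numbers, lengths and areas hold in all these networks with the same ratios $R$, $R^{2/3}$ and $R$, and the Tokunaga coefficients have universal limits.
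\end{abstract}

\maketitle

\section{Introduction}

We study how the streams of a random drainage network are organized by Horton--Strahler order, and whether this organization depends on the local rule that generates the network. We begin with an informal account of the question.

Our networks are systems of coalescing paths on a space-time lattice. Their natural diffusive limit is the Brownian Web (BW), which goes back to Arratia \cite{a} and T\'oth and Werner \cite{tw} and was characterized by Fontes, Isopi, Newman and Ravishankar \cite{finr}. Convergence was proved in \cite{finr} for simple random walks, which form Scheidegger's river model \cite{sch}. Newman, Ravishankar and Sun \cite{nrs} treated independent walks that can cross. Coletti, Fontes and Dias \cite{cfd} treated Howard's model, in the form studied by Gangopadhyay, Roy and Sarkar \cite{grs}, where the paths are dependent. Coletti and Valle \cite{cv} treated a generalization with both crossings and dependence. One purpose of such theorems is to explain why the statistical laws of river networks should be insensitive to local details. Roy, Saha and Sarkar \cite{rss} used the BW in this way to derive Hack's law for Howard's model.

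The oldest of these laws are Horton's \cite{ho,st}. Headwater streams have order one, and two streams of order $k$ join to form a stream of order $k+1$. One observes that the number of streams of order $k$ decreases geometrically in $k$, and that their mean length and drained area increase geometrically. The mean number of side branches of one order on a stream of another order depends only on the difference of the orders \cite{to}. The published proofs known to us concern trees without spatial structure, such as critical Galton--Watson trees \cite{sh,bww} and, in a weaker form, Kingman's coalescent \cite{kz1}; see the survey \cite{kz2}. For Scheidegger's model, Dodds and Rothman \cite{dr} measured the three ratios as $5.20$, $3.00$ and $5.20$, each up to $0.05$.

Convergence to the BW does not determine these ratios in any evident way. Orders are computed recursively from the lattice scale upwards, and in the BW the recursion has no first step. Changing the local rule changes the first orders, and the effect could persist at every later step. So two networks with the same diffusive limit might have different ratios, or no limiting ratios at all.

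We show that this does not happen. The BW carries a canonical decomposition into ordered streams, and the streams of high order of every network in our class converge to it (Theorem \ref{thm:limit}). Horton's laws follow, with constants that do not depend on the network (Theorem \ref{thm:horton}). The class includes all the lattice models above, under a moment assumption for the independent walks. We know of no earlier result that identifies the Horton ratios of two different spatial networks. For Galton--Watson trees, where exact computations are available, Khanfir \cite{kh} has expressed the Horton--Strahler number through the continuum limit of the tree.

The proof compares the network with itself, reordered from a sparse random set of springs. We first trap the true ordering between two sparse ones, and then show that the best upper and lower bounds coincide. This plan is borrowed from the work of Gwynne and Miller \cite{gm} and Ding and Gwynne \cite{dg} on the Liouville quantum gravity metric. The second step is a counting argument in the spirit of Kesten's pattern theorem \cite{ke} and of the enhancements of Aizenman and Grimmett \cite{ag}.

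We need only the defining properties of the BW $\cW$ \cite[Theorem 2.1]{finr}. It is a random compact set of paths. Almost surely one path starts from each given point, the paths from finitely many given points are standard coalescing Brownian motions, and the paths from a fixed countable dense set are dense in $\cW$.

Section \ref{sec:model} defines the networks and states the theorems. Section \ref{sec:conv} reduces them to a comparison between two orderings. Subsection \ref{sub:est} contains the a priori estimates, and Subsection \ref{sub:comp} proves the comparison.

\section{The drainage network models}\label{sec:model}

Fix $\mu\in[0,1)$. The \emph{sites} are the points $v=(x,t)$ with $t\in\Z$ and $x\in\Z+\mu t$. Sites with the same time $t=t(v)$ form a \emph{row}. We use the parabolic norm $\|(x,t)\|=|x|\vee|t|^{1/2}$, its closed balls $B(z,r)$, and $B_r=B(0,r)$. A network is built from the following data.
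\begin{itemize}
\item Two independent i.i.d.\ families $(\beta_v)$ and $(\pi_v)$, together called the \emph{field}.
\item Steps $\xi_v\in\Z+\mu$, given by a translation covariant function of $\pi_v$ and of the $\beta_u$ on the row of $v$. The site $v$ drains into $F(v)=v+(\xi_v,1)$.
\item A set of \emph{springs}. Whether $v$ is a spring is a fixed function of $\beta_{v-(\mu,1)}$, and this has positive probability. All sites may be springs.
\end{itemize}
A \emph{path} is a sequence $u,F(u),F^2(u),\dots$, finite or infinite. We assume:
\begin{itemize}
\item[(H1)] There is a covariant \emph{range} $D_v\ge1\vee|\xi_v|$ with all moments finite such that, for every $r$, the event $\{D_v\le r\}$ and the value of $\xi_v$ on it are determined by $\pi_v$ and the $\beta_u$ on the row of $v$ within distance $r$.
\item[(H2)] $\EE\xi_v=0$, and $\xi_v$ is not almost surely a function of $\beta$ alone.
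\item[(H3)] The paths from two sites of a row at distance $x$ are still distinct after time $t$ with probability at most $Cx/\sqrt t$.
\item[(H4)] Let $\sigma^2=\EE\xi_v^2$. Under $(x,t)\mapsto(x/\sigma r,t/r^2)$ with $r\to\infty$, finitely many paths whose starting points converge to distinct limits converge in law to standard coalescing Brownian motions.
\end{itemize}
By (H3), two paths that come close coalesce soon afterwards. So it is enough to check (H4) for one choice of approximating starting points, and the coalescence times converge jointly with the paths.

\begin{remark}
Conditions (H3) and (H4) are the two estimates on which the convergence proofs quoted above rest.

1. In the model of \cite{cv}, $\mu=0$ and sites are open independently with a probability in $(0,1)$. A site drains into the $\zeta$-th nearest open site of the next row, where $\zeta$ is random and bounded, and ties are broken by a fair coin. Let $\beta_{(x,t)}$ record whether $(x,t+1)$ is open, let $\pi_v$ consist of $\zeta$ and the coin, and let $D_v=1\vee|\xi_v|$. Then (H1) and (H2) hold, and (H3) and (H4) are Propositions 3.1 and 3.7 in the arXiv version of \cite{cv}. The springs may be all sites or the open sites.

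2. Howard's model is the case $\zeta\equiv1$, for which (H3) and (H4) are in \cite[Section 2]{cfd}.

3. For independent, aperiodic, centered steps with all moments take $\pi_v=\xi_v$; see \cite{nrs} for (H3) and (H4). Scheidegger's model has $\mu=1/2$ and independent steps $\pm1/2$.
\end{remark}

The \emph{inflows} of $v$ are the sites of $F^{-1}(v)$. Its \emph{basin} is the set of sites whose path passes through $v$; it is finite by Lemma \ref{lem:paths}(a). A \emph{side branch} of a path is an inflow, not on the path, of a site of the path other than the first.

The \emph{order} $S(v)$ is defined recursively. Let $m$ be the largest order among the inflows of $v$, with $m=0$ if there are none. If $m\ge1$, then $S(v)=m+1$ when $m$ is attained at least twice, and $S(v)=m$ otherwise. If $m=0$, then $S(v)$ is $1$ when $v$ is a spring and $0$ otherwise. A \emph{stream} is a maximal path on which $S$ is constant and positive. Its first site is its \emph{head}. Put
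\[
\rho_k=\PP(S(0)\ge k),\qquad N_k=\PP(0\text{ is the head of a stream of order }k).
\]
By the ergodic theorem, $N_k$ is the number of streams of order $k$ per site. Averaging over these streams, let $\len_k$ be the mean number of their sites and $\area_k$ the mean size of the basin of their last site. Let $T_{k,l}$ be the mean number of side branches of order $k$ on a stream of order $l$. By translation invariance,
\begin{equation}\label{eq:palm}
\len_k=\frac{\rho_k-\rho_{k+1}}{N_k},\qquad \area_k=\frac{\phi_k}{N_k},\qquad T_{k,l}=\frac{N_{k,l}}{N_l}.
\end{equation}
Here $\phi_k$ is the probability that the path from $0$ contains a site of order $k$, and $N_{k,l}$ is the probability that $0$ has order $k$ and is a side branch of a stream of order $l$.

Interpolate each stream linearly, parametrize it by $[0,1]$ proportionally to time, and apply the map
\begin{equation}\label{eq:scaling}
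(x,t)\mapsto(\rho_kx,\ \sigma^2\rho_k^2t).
\end{equation}
Let $\cS_k$ be the counting measure on $\Z\times C([0,1],\mathbb R^2)$ with an atom at $(j,\gamma)$ for each rescaled stream $\gamma$ of order $k+j$. We use the usual Polish topology on counting measures that are finite on bounded sets.

\begin{theorem}\label{thm:limit}
There is a measurable function $\cS(\cW)$ of the Brownian Web such that, for every network satisfying \textup{(H1)--(H4)}, $\cS_k$ converges in distribution to $\cS(\cW)$ as $k\to\infty$. The convergence is joint with that of any finite number of paths, rescaled by \eqref{eq:scaling}, to the corresponding paths of $\cW$.
\end{theorem}

\begin{theorem}\label{thm:horton}
There are constants $R\in(2,\infty)$, $c_*\in(0,\infty)$ and $T_1,T_2,\ldots\in[0,\infty)$ such that, for every network satisfying \textup{(H1)--(H4)}, as $k\to\infty$,
\[
\frac{N_k}{N_{k+1}}\to R,\quad \frac{\len_{k+1}}{\len_k}\to R^{2/3},\quad \frac{\area_{k+1}}{\area_k}\to R,\quad T_{k,k+i}\to T_i,\quad \frac{\area_k}{\sigma\,\len_k^{3/2}}\to c_*.
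\]
The law of $\cS(\cW)$ is unchanged if all labels $j$ are lowered by one and the map $(x,t)\mapsto(R^{-1/3}x,R^{-2/3}t)$ is applied.
\end{theorem}

\begin{remark}
We do not compute $R$, and we obtain no rate of convergence. Together with the simulations of \cite{dr}, the theorem predicts $R\approx5.2$ in the whole class. The last limit is Hack's law along the hierarchy of streams, with a universal constant.
\end{remark}

\section{Convergence to the ordered Brownian Web}\label{sec:conv}

Enlarge $\beta_v$ so that it contains an independent uniform variable $U_v\in[0,1]$, which the steps ignore. Let $S^\lambda$ be the order obtained with the springs $\{v:U_{v-(\mu,1)}\le\lambda\}$. Its continuum counterpart is the \emph{seeded web}, the forest of paths of $\cW$ started from the points of an independent Poisson process. For unit intensity, let $\rho_n^*$ be the density, on a horizontal line, of its points of order at least $n$.

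\begin{lemma}\label{lem:poisson}
Almost surely, finitely many paths of the seeded web visit each bounded set, so its orders are well defined. Let $\lambda\to0$ and rescale as in \textup{(H4)} with $r=(\sigma\lambda)^{-1/3}$. The ordered forest of $S^\lambda$ converges in law to the seeded web of unit intensity, jointly with finitely many other paths and with independent seedings of the same network. The normalized versions of $\rho_n$, $N_n$, $N_{n,l}$ and $\phi_n$ converge too. In particular $\PP(S^\lambda(0)\ge n)\sim\rho_n^*\sigma^{-2/3}\lambda^{1/3}$, with $0<\rho_n^*<\infty$.
\end{lemma}

The main step is to show that a sparse seeding, chosen to match one density, reproduces the streams of high order site by site.

\begin{proposition}\label{prop:comp}
Define $\lambda=\lambda(k,n)$ by $\rho_n^*\sigma^{-2/3}\lambda^{1/3}=\rho_k$. For all $j\in\Z$ and $L\ge1$,
\[
\lim_{n\to\infty}\limsup_{k\to\infty}\PP\big(\{S\ge k+j\}\text{ and }\{S^\lambda\ge n+j\}\text{ differ in }B_{L/\rho_k}\big)=0 .
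\]
\end{proposition}

We now deduce the theorems, using also the estimates of Subsection \ref{sub:est}.

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Let $\Pi_1,\Pi_2,\dots$ be independent Poisson processes, independent of $\cW$, where $\Pi_n$ has intensity $(\rho_n^*)^{-3}$. Let $\cS_n^*$ be the measure of streams of the web seeded by $\Pi_n$, with order $n+j$ labelled $j$. Define $\cS_{k,n}$ in the same way from $S^{\lambda(k,n)}$, rescaled by \eqref{eq:scaling}, using an independent copy of $(U_v)$ for each $n$. By Lemma \ref{lem:poisson}, $(\cS_{k,n},\cS_{k,n'})$ converges in law to $(\cS_n^*,\cS_{n'}^*)$ as $k\to\infty$. By Proposition \ref{prop:comp}, for the usual bounded complete metric,
\begin{equation}\label{eq:close}
\lim_{n\to\infty}\limsup_{k\to\infty}\EE\,\mathrm{dist}(\cS_k,\cS_{k,n})=0 .
\end{equation}
Hence $(\cS_n^*)$ is Cauchy in probability. For every $n$ its limit is measurable with respect to $(\cW,\Pi_n,\Pi_{n+1},\dots)$. By Kolmogorov's zero-one law, applied conditionally on $\cW$, the limit is a function $\cS(\cW)$. This sequence does not involve the network. The convergence of $\cS_k$, jointly with finitely many paths, follows from \eqref{eq:close} and Lemma \ref{lem:poisson}.
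\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:horton}]
Let $f_k$ be one of
\[
\rho_{k+1}/\rho_k,\qquad N_k/(\sigma^2\rho_k^3),\qquad N_{k,k+i}/(\sigma^2\rho_k^3),\qquad \phi_k .
\]
Up to a factor tending to one, each of the first three is the expected number of sites of a given kind in the rescaled unit interval or unit square. These sites have order at least $k$ and disjoint basins, so their number is uniformly integrable by Lemmas \ref{lem:mom} and \ref{lem:scale}. For the fourth, the path from $0$ reaches order at least $k$ within a bounded rescaled region with high probability, by Lemma \ref{lem:pick}. In all cases the random variable is determined, with high probability, by finitely many of the sets $\{S\ge k+j\}$ in a bounded rescaled region.

Let $f_{k,n}$ be the corresponding expectation for $S^{\lambda(k,n)}$. Proposition \ref{prop:comp} gives $\lim_n\limsup_k|f_k-f_{k,n}|=0$. Lemma \ref{lem:poisson} gives $f_{k,n}\to f_n^*$ as $k\to\infty$, where $f_n^*$ is defined from the seeded web. So $f_k$ and $f_n^*$ converge to a common limit, which does not depend on the network.

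Write $R^{-1/3}$ for the limit of $\rho_{k+1}/\rho_k$. Lemmas \ref{lem:pick} and \ref{lem:scale} show that $2<R<\infty$ and that the second limit is positive. By Lemma \ref{lem:pick}(a) and Lemma \ref{lem:mom}(b), $\phi_k+\dots+\phi_{k+m}\ge1/8$ for some fixed $m$, so the last limit is positive too. The five limits now follow from \eqref{eq:palm}. The invariance follows because $\cS_{k+1}$ is a relabelled and rescaled copy of $\cS_k$.
\end{proof}

\subsection{Estimates on paths and on the size of streams}\label{sub:est}

Constants $c,C$ may depend on the steps, but not on the choice of springs, on the order or on the scale. The \emph{age} of a site is the longest duration of a path ending there. Age and order depend only on the earlier rows. The \emph{width} of a path is the diameter of its spatial projection; other diameters refer to $\|\cdot\|$. A set of sites is \emph{deep} in $B$ if $B(v,D_v)\subset B$ for each of its sites $v$.

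Let $Q(z,r,L)$ be the number of sites of $B(z,Lr)$ with $D_v\ge r$, plus the maximal number of disjoint paths in $B(z,Lr)$ that have diameter at least $r$ and contain no such site. It is determined by the field in $B(z,(L+1)r)$. Part (b) below is a multiscale bound of the kind used in \cite{bmsv}.

\begin{lemma}\label{lem:paths}
Let $A\ge1$ and $r\ge1$.
\begin{itemize}
\item[(a)] The origin has age at least $t$ with probability at most $C/\sqrt t$.
\item[(b)] If $1\le\sqrt T\le u\le r$, the probability that some path of duration at most $T$ and width at least $u$ meets $B_r$ is at most $C_A(r/\sqrt T)^3(\sqrt T/u)^A$.
\item[(c)] $\EE\,Q(z,r,L)^A\le C_{A,L}$.
\item[(d)] As $L\to\infty$, the probability that the basins of all sites of $B_r$ are deep in $B_{Lr}$ tends to one, uniformly in $r$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The density of the image of a row under $F^t$ equals the density of sites that are leftmost among those with the same image. Such a site has not coalesced with its left neighbour, and (H3) applies. As a site has one inflow on average, it follows that basins are finite.

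(b) Consider first a path starting in $B_r$, at a time $s$. Let $s_i$ be the first multiple of $2^i$ not smaller than $s+2^i-1$. Then $s_0=s$ and $0<s_{i+1}-s_i\le2^{i+2}$, and at time $s_i$ the path is at a site of age at least $2^i-1$. Put $u_i=cu(2^i/T)^{1/4}$, with $c$ so small that $\sum_{2^i\le2T}u_i<u/2$. If the width is at least $u$, there is a first $i$, with $2^i\le2T$, such that the path moves by $u_i$ during $[s_i,s_{i+1}]$. At time $s_i$ it is in $B_{2r}$.

By (a), $B_{2r}$ contains on average at most $Cr^32^{-3i/2}$ sites of age at least $2^i-1$ whose time is divisible by $2^i$. The path from such a site is a centered random walk independent of its age. It moves by $u_i$ in time $2^{i+2}$ with probability at most $C_A(2^{i/2}/u_i)^A$. We may assume $A>6$, and then the sum over $i$ gives the bound. For $m\ge2$, a path that starts at distance about $2^mr$ and meets $B_r$ has width at least $c2^mu$, and we sum over $m$.

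(c) The number of sites with $D_v\ge r$ has bounded moments by (H1). To bound the probability of $N$ disjoint paths, put $T=\lfloor r^2/\sqrt N\rfloor$. If $T<2$, the ball has at most $C_LN^{3/4}$ sites. Otherwise, by (b), outside an event of probability $C_{A,L}N^{-A}$ every path counted has duration more than $T$. It then crosses one of $C_L\sqrt N$ fixed time slabs of height $T'=\lfloor T/2\rfloor$.

In one slab, follow the paths from the bottom row as long as they stay in the ball, and count their distinct positions. The count is nonincreasing. Whatever the current positions, by (H3) applied to consecutive ones, its mean after a further time $\tau$ is at most $1+C_Lr/\sqrt\tau$. Split the slab into $J$ parts and use Markov's inequality in each. The final count exceeds $x$ with probability at most $(C_{J,L}\,r/(x\sqrt{T'}))^J$; this is trivial if $T'<J$. So its $L^A$ norm is at most $C_{A,L}N^{1/4}$. The sum over the slabs has norm at most $C_{A,L}N^{3/4}$, and Markov's inequality concludes, since $A$ is arbitrary.

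(d) If a site of $B_r$ has age at least $L'r^2$, then some site of the row $-\lceil r^2\rceil$ has age at least $(L'-3)r^2$ and a path that meets $B_r$. The expected number of such sites is at most $C/\sqrt{L'}$ by (a). If there are none, use (b) and (H1) with $L\gg L'$.
\end{proof}

A \emph{tree} is a union of paths with a common last site, its \emph{root}. A \emph{$1$-witness} is a path starting at a spring. A \emph{$(k+1)$-witness} is a path together with two $k$-witnesses rooted at distinct inflows of its first site. Then $S(v)\ge k$ if and only if $v$ is the root of a $k$-witness, so orders increase with the set of springs. A $(k+m)$-witness contains $2^m$ disjoint $k$-witnesses.

Let $M(B)$ be the largest $k$ such that some $k$-witness is deep in $B$. It is determined by the field in $B$. The scale of order $k$ is
\[
\ell_k=\min\{r\in\{1,2,4,\dots\}:\PP(M(B_r)\ge k)\ge1/2\}.
\]
If springs have density $\lambda$, then $\ell_1\asymp\lambda^{-1/3}$.

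\begin{lemma}\label{lem:pick}
\textup{(a)} There is an integer $C_0$ with the following property. Given $k$ and a site $v$, call $v+[-C_0\ell_k,C_0\ell_k]\times[0,C_0\ell_k^2]$ a \emph{cell}. On an event of probability at least $1/4$, determined by the field in the cell below its top row, the path from $v$ stays in the cell up to the top and has a side branch that is the root of a $k$-witness contained in the cell.

\textup{(b)} $\ell_k\le\ell_{k+1}\le C\ell_k$.

\textup{(c)} Fix $L$. With probability tending to one as $r/\ell_k\to\infty$, every path in $B_{Lr}$ of diameter at least $r$ ends at the root of a $k$-witness that lies within distance $r$ of the path.
\end{lemma}

\begin{proof}
(a) Take a ball of radius $\ell_k$ centered at a site near $v+(C_1\ell_k,2\ell_k^2)$. It contains a deep $k$-witness with probability at least $1/2$. Choose $C_1,C_2,C_0$ large in this order. By Lemma \ref{lem:paths}(b), (H3) and (H1), each of the following has probability at least $15/16$: the path from $v$ avoids the ball; at the top time of the ball the paths from $v$ and from the root of the witness are within $C_2\ell_k$; if so, they coalesce before the top of the cell; and they stay in the cell, together with their ranges.

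(b) Repeat (a) twenty times along one path. With probability above $3/4$ two attempts succeed, and two such side branches give a $(k+1)$-witness. It is deep in $B_{C\ell_k}$ for large $C$, except with probability $1/4$.

(c) By Lemma \ref{lem:paths}(b), for small $\eta$ it is likely that all these paths have duration at least $4T$, where $T=\lfloor\eta r^2\rfloor$. Each then visits a site of age at least $T$ at a time divisible by $T$, and continues for time $T$. The expected number of such sites in $B_{Lr}$ is at most $C_{L,\eta}$. From each of them we have $\lfloor T/(C_0\ell_k^2)\rfloor$ independent attempts as in (a).
\end{proof}

The next lemma excludes clusters of unusually high order.

\begin{lemma}\label{lem:mom}
\textup{(a)} For $k\ge2$ and $1\le r\le\ell_k$, we have $\PP(M(B_r)\ge k)\le C(r/\ell_k)^6$.

\textup{(b)} The maximal number of disjoint $k$-witnesses rooted in $B_{L\ell_k}$ has $A$-th moment at most $C_{A,L}$. Hence the excess over $k$ of the largest order in $B_{L\ell_k}$ has all exponential moments bounded, uniformly in $k$.
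\end{lemma}

\begin{proof}
Fix a large integer $A$. Let $n_k(r)$ be the maximal number of disjoint $k$-witnesses deep in $B_r$, let $p_k(r)=\PP(M(B_r)\ge k)$, and put $\Gamma_k=1+\max_{i\le k}\|n_i(\ell_i)\|_A<\infty$. We claim that for $k\ge2$ and $r\ge1$,
\begin{equation}\label{eq:two}
p_k(r)\le C\min\{(r/\ell_k)^3,\ \Gamma_k^A(r/\ell_k)^6\}.
\end{equation}
We may assume $r\le\ell_k/2$. The first bound holds because $p_k(\ell_k/2)<1/2$ and $B_{\ell_k/2}$ contains $c(\ell_k/r)^3$ disjoint translates of $B_r$. For the second, suppose that $r\ge\ell_1$, and let $i$ be least with $\ell_i\ge r$. Then $\ell_k\le C^{k-i+1}r$ and
\[
p_k(r)\le\PP(n_i(\ell_i)\ge2^{k-i})\le\Gamma_k^A2^{-A(k-i)},
\]
which suffices when $2^A\ge C^6$. If $r<\ell_1$, the ball must contain $2^{k-1}\ge2$ springs. Their number is binomial with mean at most $C(r/\ell_1)^3$. So $p_k(r)\le C_A(r/\ell_1)^62^{-Ak}$, which again suffices.

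To each $k$-witness attach the largest $r\in\{1,2,4,\dots\}$ such that it contains a path of diameter at least $r$ or a site of range at least $r$. The witness is then deep in $B(z,8r)$ for some $z$ in a fixed grid of mesh $r\times r^2$. Therefore
\[
n_k(L\ell_k)\le\sum_{r\le2L\ell_k}\sum_zV_{r,z},\qquad V_{r,z}=Q(z,r,8)\,\mathbf 1\{M(B(z,8r))\ge k\},
\]
with at most $C_L(\ell_k/r)^3$ values of $z$. Put $\alpha=1/(6A)$. By H\"older's inequality and Lemma \ref{lem:paths}(c), $\EE V_{r,z}^s\le Cp_k(8r)^{1-\alpha}$ for $s\in\{1,A\}$. Use the two bounds in \eqref{eq:two} with exponents $1-4\alpha$ and $3\alpha$. This gives
\[
\sum_z\EE V_{r,z}^s\le C_L\Gamma_k^{1/2}(r/\ell_k)^{1/A}.
\]
For fixed $r$, the $V_{r,z}$ split into a bounded number of independent families. Rosenthal's inequality for nonnegative variables gives $\|\sum_zV_{r,z}\|_A\le C_L\Gamma_k^{1/2}(r/\ell_k)^{1/A^2}$. Summing over $r$, we get $\|n_k(L\ell_k)\|_A\le C_L\Gamma_k^{1/2}$. This also holds for $k=1$, by counting springs. With $L=1$ it shows that $\Gamma_k\le C\Gamma_k^{1/2}$. So $\Gamma_k$ is bounded, and (a) follows.

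Finally let $r=L\ell_k$. A witness rooted in $B_r$ is deep in $B_{5r}$, or contains a site with $D_v\ge r\vee\|v\|/4$, or contains a path of diameter at least $r$ in $B_{4r}$. The number of sites of the second kind has bounded moments by (H1). Lemma \ref{lem:paths}(c) handles the paths, and (b) follows.
\end{proof}

Covering by small balls, we deduce from (a) and (H1) that for fixed $L$ and $\eta$, as $\ell_k\to\infty$,
\begin{equation}\label{eq:small}
\PP(\text{a $k$-witness of diameter at most $\eta\ell_k$ meets }B_{L\ell_k})\le C_L\eta^3+o(1).
\end{equation}

\begin{lemma}\label{lem:scale}
$\rho_k\asymp\ell_k^{-1}$ and $N_k\asymp\ell_k^{-3}$. Moreover $\ell_{k+m}^3\ge c(2+c)^m\ell_k^3$ for all $m\ge0$.
\end{lemma}

\begin{proof}
Distinct sites of a row have disjoint basins, and so do distinct heads of order $k$. So Lemma \ref{lem:mom}(b) gives the upper bounds. Lemma \ref{lem:pick}(a) gives the lower bound on $\rho_k$. The basin of a site of order at least $k$ contains a head of order $k$. So Lemma \ref{lem:paths}(d) and the definition of $\ell_k$ give the lower bound on $N_k$.

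Let $E_i$ be the probability that $0$ has order $i$ and $F(0)$ has an inflow of higher order. Counting last sites of streams gives $N_i\ge2N_{i+1}+E_i$. In particular $\ell_{k+m}\ge c2^{m/3}\ell_k$.

Let $l=k+m$ and $T=C_0\ell_k^2$. In the forest $\{S\ge l\}$ a site has one inflow on average, and the leaves have density $N_l$. So the edges that end at a branch point have density at most $2N_l$. Hence the sites of row $0$ in this forest whose path meets a branch point by time $T$ have density at most $2TN_l$. If a site of the forest on row $0$ is not among these and the event of Lemma \ref{lem:pick}(a) occurs for it, we obtain a side branch counted by some $E_i$ with $k\le i<l$. Different sites give different side branches. Thus, for a large fixed $m$,
\[
T\sum_{i=k}^{l-1}E_i\ge\rho_l/4-2TN_l\ge c/\ell_l\ge c'TN_l .
\]
So $N_k\ge(2^m+c')N_{k+m}$, and we iterate.
\end{proof}

Call $v$ \emph{$w$-old} if its basin is not contained in $B(v,w)$, and a \emph{$w$-junction} if two of its inflows are $w$-old. Call $v$ \emph{$(w,w')$-isolated} if every path that does not contain $v$, and ends in $B(v,w')$ no earlier than $v$, is contained in $B(v,2w)$.

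\begin{lemma}\label{lem:iso}
Given $L$ and $p>0$, there are $N$ and $\eta>0$ such that for large $w$ one can choose $N$ deterministic sites for which, with probability at least $1-p$:
\begin{itemize}
\item[(a)] every $w$-junction in $B_{Lw}$ is the site at which the paths from two of them coalesce;
\item[(b)] every $w$-junction in $B_{Lw}$, and every $w$-old site of $B_{Lw}$ on row $0$, is $(w,\eta w)$-isolated.
\end{itemize}
\end{lemma}

\begin{proof}
Each assertion below holds with probability close to one when its parameter is small. By Lemma \ref{lem:paths}(b), every $w$-old site of $B_{2Lw}$ has age at least $3T$, where $T=\lfloor\eta_0w^2\rfloor$. Its basin thus contains a site of $B_{3Lw}$ of age at least $T$, on a row divisible by $T$, between $T$ and $2T$ time units earlier. The expected number of the latter sites is bounded. Put a grid of spacing $\eta_1w$ on these rows. By (H3), each of these sites coalesces within time $T/2$ with the nearest grid site. So every $w$-old site of $B_{2Lw}$ lies on a grid path started at least $T$ earlier, which gives (a).

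The grid paths and their coalescence times converge to those of finitely many coalescing Brownian motions. Almost surely no three distinct Brownian paths meet at once, none coalesce at time $0$, and none starts on another. Hence, if $v$ is a site as in (b), all $w$-old sites of $B(v,\eta_2w)$ that are no earlier than $v$ lie on the path from $v$. By Lemma \ref{lem:paths}(b), this path stays in $B(v,\eta_2w/2)$ for time $\eta^2w^2$, and all steps nearby are shorter than $\eta_2w/2$. Now take a path as in the definition of isolation. Its last site off the path from $v$, if any, is in $B(v,\eta_2w)$ and is no earlier than $v$. That site is not $w$-old, which gives (b).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:poisson}]
By Lemma \ref{lem:paths}(d), with probability close to one uniformly in $\lambda$, the paths that visit a given rescaled ball come from springs in a larger one. These springs are independent of the steps and converge to a Poisson process. By (H4) their paths and coalescence times converge. The localization bound passes to the limit and gives the first assertion. In the limit, coalescences are binary and occur at distinct times, away from the starting points. So the trees converge with their combinatorial structure, and therefore so do orders and streams. For fixed $n$ the scale $\ell_n$ of $S^\lambda$ is of order $\lambda^{-1/3}$. Lemmas \ref{lem:pick}, \ref{lem:mom} and \ref{lem:scale} then give the convergence of the expectations and the positivity of $\rho_n^*$.
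\end{proof}

\subsection{Comparison of two orderings}\label{sub:comp}

Suppose that Proposition \ref{prop:comp} fails. Then the probability in it stays away from zero along a sequence of pairs $(k,n)$ with $n\to\infty$, in which $k$ may be taken as large as we wish in terms of $n$. We work along this sequence. Put $\ell=1/\rho_k$, $\lambda=\lambda(k,n)$ and
\[
K=S-k,\qquad H^\theta=S^{e^{3\theta}\lambda}-n\quad(\theta\in\mathbb R).
\]
We call these functions \emph{orderings} and their values \emph{levels}. For an ordering $X$ and $j\in\Z$, let $\rho_j(X)$ and $\ell_j(X)$ be the density and the scale of the corresponding order. For fixed $j$ they are comparable to $1/\ell$ and $\ell$. By Lemma \ref{lem:poisson}, taking $k$ large and passing to a subsequence, we may assume that for all $j$ and $\theta$,
\begin{equation}\label{eq:theta}
\frac{\rho_j(H^\theta)}{\rho_j(H^0)}\to e^\theta,\qquad \frac{\rho_j(K)}{\rho_j(H^0)}\to e^{\theta_j},\qquad\theta_0=0 .
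\end{equation}
From now on the limit along the sequence is taken first, with all other parameters fixed. A bound on a probability refers to its limit superior.

Write $X\sqsubset Z$ if, for all $j$ and $L$, the probability that some site of $B_{L\ell}$ has $X\ge j>Z$ tends to zero. By Lemma \ref{lem:mom}(b), this implies $\PP(X(0)\ge j>Z(0))=o(1/\ell)$, and so $\lim\rho_j(X)/\rho_j(Z)\le1$. We shall prove that $H^{-\epsilon}\sqsubset K\sqsubset H^\epsilon$ for all $\epsilon>0$. The three ingredients follow. Densities of sets of levels refer to the intervals $[-h,0]$ as $h\to\infty$.

\begin{lemma}\label{lem:sparse}
Given $L$ and $p>0$, there is $\delta>0$ with the following property. If $Y\sqsubset X$ and $\lim\rho_j(X)/\rho_j(Y)\le1+\delta$, then some site of $B_{L\ell_j(X)}$ has $X\ge j>Y$ with probability at most $p$.
\end{lemma}

\begin{proposition}\label{prop:rough}
There is $C_1$ such that $X\sqsubset Z$ whenever the levels $j$ with $\lim\rho_j(Z)/\rho_j(X)\ge C_1$ have upper density at least $1/2$.
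\end{proposition}

This already traps $K$. For each $\theta$, one of the sets $\{j:\theta_j\ge\theta\}$ and $\{j:\theta_j\le\theta\}$ has upper density at least $1/2$. With $C_2=1+|\log C_1|$, it follows that $H^{\theta-C_2}\sqsubset K$ or $K\sqsubset H^{\theta+C_2}$. Since $\theta_0=0$, the second alternative is impossible for $\theta=-2C_2$, and the first for $\theta=2C_2$. Hence
\begin{equation}\label{eq:trap}
H^{-3C_2}\sqsubset K\sqsubset H^{3C_2}.
\end{equation}
So the scales of $K$ and of the $H^\theta$ with $|\theta|\le3C_2+1$ are comparable, uniformly in the level. The next result concerns these orderings. It says that a small enlargement of $Y$ is contained in any substantial one.

\begin{proposition}\label{prop:key}
For every $\epsilon>0$ there is $\delta>0$ with the following property. Let $Y\sqsubset X$ and $Y\sqsubset Z$. Suppose that the levels with $\lim\rho_j(Z)/\rho_j(Y)\ge1+\epsilon$ have upper density at least $\epsilon$, and that the levels with $\lim\rho_j(X)/\rho_j(Y)\le1+\delta$ have density one. Then $X\sqsubset Z$.
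\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:comp}]
Let $\alpha=\sup\{\theta:H^\theta\sqsubset K\}$. By \eqref{eq:theta} and \eqref{eq:trap}, $-3C_2\le\alpha\le0$.

We claim that $\{j:\theta_j>\alpha+\theta\}$ has density zero for every $\theta>0$. Otherwise apply Proposition \ref{prop:key} with $Z=K$, $Y=H^{\alpha-\theta'}$ and $X=H^{\alpha+\theta'}$. For small $\theta'>0$ it gives $H^{\alpha+\theta'}\sqsubset K$, contradicting the definition of $\alpha$.

Now fix $\epsilon\in(0,1)$ and apply the proposition with $X=K$, $Y=H^{\alpha-\theta'}$ and $Z=H^{\alpha+\epsilon}$. By the claim, its hypotheses hold for small $\theta'$. So $K\sqsubset H^{\alpha+\epsilon}$, and $\theta_0=0$ forces $\alpha+\epsilon\ge0$. Thus $\alpha=0$, and $H^{-\epsilon}\sqsubset K\sqsubset H^\epsilon$ for all $\epsilon>0$.

Also $H^{-\epsilon}\le H^0\le H^\epsilon$. So, outside an event of vanishing probability, a site of $B_{L\ell}$ at which $\{K\ge j\}$ and $\{H^0\ge j\}$ differ has $H^\epsilon\ge j>H^{-\epsilon}$. By Lemma \ref{lem:sparse}, the probability of such a site is arbitrarily small. This contradicts the choice of the sequence.
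\end{proof}

\subsubsection{Chains, and the proof of Proposition \ref{prop:rough}}

Delete every edge $(v,F(v))$ with $D_v>\sqrt\ell$. By (H1) and Lemma \ref{lem:paths}(d), with probability tending to one this changes no basin or order in $B_{L\ell}$. It cannot increase the number of disjoint paths or witnesses. So the estimates on these numbers, and all the limiting probabilities above, remain valid. Now any event defined by the edges and springs in a set is determined by the field within distance $o(\ell)$ of that set. This includes the event that a given basin is contained in the set.

Fix an ordering $X$ and write $\ell_j=\ell_j(X)$. At each head of an $X$-stream of level $j+1$, select the leftmost and the rightmost inflow of level $j$. The streams ending at these two sites are the \emph{parents} of that head. A \emph{chain} of length $h$ consists of a head $v_0$ of level $0$ and streams $e_{-h},\dots,e_{-1}$ with heads $v_{-h},\dots,v_{-1}$, where $e_j$ is a parent of $v_{j+1}$. Let $u_j$ be the last site of the other parent of $v_{j+1}$. The basins of the $u_j$ are disjoint. A chain is determined by $v_{-h}$. It is a \emph{$Z$-chain} if $Z(v_0)<0$ and $Z<j$ on $e_j$ for each $j$.

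If $Z(v_{j+1})<j+1$, then $Z<j$ on at least one parent of $v_{j+1}$. So the basin of a site with $X\ge0>Z$ contains a $Z$-chain of any fixed length. The hypotheses of both propositions are invariant under a common shift of the levels. By Lemma \ref{lem:paths}(d), to prove $X\sqsubset Z$ it is therefore enough to show that, for every $L$,
\begin{equation}\label{eq:goal}
\liminf_{h\to\infty}\PP(B_{L\ell_0}\text{ contains a $Z$-chain of length }h)=0 .
\end{equation}

Choose $m_0$ such that $\ell_{j+m_0}\ge8\ell_j$ for all $j$, and put
\[
\cA_j^m(z)=B(z,\ell_{j+m})\setminus B(z,\ell_{j-m}).
\]
Cover $B_{L\ell_0}$ by balls $B(z,\ell_{-h})$ with $z$ in a set $\cZ$ of at most $C_LC^h$ sites. To a chain in $B_{L\ell_0}$ assign a center $z\in\cZ$ with $v_{-h}\in B(z,\ell_{-h})$.

\begin{lemma}\label{lem:annuli}
Given $\kappa>0$ and $m$, there is $p>0$ with the following property. Take at most $h+1$ events $E_j$, with distinct indices, each determined by the field in $\cA_j^m(0)$ and of probability at most $p$. Outside an event of probability $C_Le^{-h}$, for every $z\in\cZ$, fewer than $\kappa h$ of their translates by $z$ occur.
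\end{lemma}

\begin{proof}
Annuli whose indices differ by at least $2m$ are disjoint. So any $\kappa h$ of the events include $\kappa h/(2m)$ independent ones, and the probability in question is at most $C_LC^h2^{h+1}p^{\kappa h/(2m)}$.
\end{proof}

A \emph{$j$-crossing} around $z$ is a path of diameter at least $\ell_j/4$ in the shell $\{\ell_j/8\le\|\cdot-z\|\le\ell_j\}$. A tree that meets both $B(z,\ell_j/8)$ and the complement of $B(z,\ell_j)$ contains one. Let $Q_j$ be the maximal number of disjoint $j$-crossings. Let $E_j(Z,i)$ be the event that some $j$-crossing does not end at the root of a $Z$-witness of level $i$ lying within distance $\ell_j/16$ of it. Both are determined by the field in $\cA_j^{2m_0}(z)$. The moments of $Q_j$ are bounded by Lemma \ref{lem:paths}(c). By Lemma \ref{lem:pick}(c), $E_j(Z,i)$ has small probability when $\ell_j/\ell_i(Z)$ is large.

A level $j$ of a chain is \emph{$m$-regular} if $j\ge-h+2m$ and the basin of $u_j$ is contained in $\cA_j^m(z)$.

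\begin{lemma}\label{lem:regular}
Given $\kappa>0$, for all large $m$ and then all large $h$, outside an event of probability $C_{L,\kappa}e^{-h}$, every chain in $B_{L\ell_0}$ has at most $\kappa h$ levels that are not $m$-regular.
\end{lemma}

\begin{proof}
It suffices to obtain the bound $3\kappa h+o(h)$.

\emph{Basins that reach too far.} The basin of $v_{j+1}$ contains $v_{-h}$, and $X\le j+1$ on it. If it leaves $B(z,\ell_{j+m})$, then $E_{j+m}(X,j+2)$ occurs. For large $m$, Lemma \ref{lem:annuli} bounds the number of such $j$ by $\kappa h$.

\emph{Levels reached too early.} In this proof let $M(B)$ be the largest level of an $X$-witness contained in $B$. Fix $s\ge2m_0$, and for $0\le i\le h/s+1$ put
\begin{gather*}
j_i=-h+is,\qquad G_i=\big(M(B(z,\ell_{j_i}))-j_i\big)^+,\\
W_i=\big(M(B(z,\ell_{j_{i+1}})\setminus B(z,\ell_{j_i}/8))-j_{i+1}\big)^++\log_2(Q_{j_i}+1)+1 .
\end{gather*}
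A witness of level $y$ in $B(z,\ell_{j_{i+1}})$ contains more than $Q_{j_i}$ disjoint witnesses of level $y-\lceil\log_2(Q_{j_i}+1)\rceil$. One of them contains no $j_i$-crossing, so it lies in $B(z,\ell_{j_i})$ or outside $B(z,\ell_{j_i}/8)$. Hence $G_{i+1}\le(G_i-s)^++W_i$, and summing,
\[
s\,\#\{i:G_i>s\}\le G_0+\sum_iW_i .
\]
The $W_i$ with even indices are independent, and so are those with odd indices. By Lemma \ref{lem:mom}(b), $\EE e^{AW_i}$ and $\EE e^{AG_0}$ are bounded by a constant $C_A$ that does not depend on $s$. By H\"older's inequality, the right side exceeds $\kappa h$ with probability at most $C_A^{h/s+3}e^{-A\kappa h/3}$. Choose $A$ and then $s$ so large that this bound can be summed over $\cZ$ to give $C_{L,\kappa}e^{-h}$. If $G_i\le s$ and $j_i+s<j\le j_i+2s$, then $M(B(z,\ell_{j-2s}))<j$. So, for all but $\kappa h+O(s)$ levels, the basin of $u_j$ leaves $B(z,\ell_{j-2s})$.

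\emph{Basins that come too close.} Suppose that for $\kappa h$ of the latter levels, with $j\ge-h+2m$, the basin of $u_j$ also meets $B(z,\ell_{j-m})$. Each such basin contains an $i$-crossing for every $i\in[j-m+m_0,j-2s]$. For large $m$ there are at least $m/2$ such indices. The basins are disjoint, so $\sum_{-h\le i<0}\min(m,Q_i)\ge\kappa hm/2$. Thus $Q_i\ge\kappa m/4$ for at least $\kappa h/4$ indices $i$. These events have small probability when $m$ is large, and the width of their annuli does not depend on $m$. Lemma \ref{lem:annuli} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rough}]
Take $m$ from Lemma \ref{lem:regular} with $\kappa=1/10$. If $j$ is an $m$-regular level of a $Z$-chain, the basin of $v_{j+1}$ contains $v_{-h}$ and $u_j$. So it contains a $(j-m)$-crossing, on which $Z\le j$. Hence $E_{j-m}(Z,j+1)$ occurs. For the levels in the hypothesis, this event has arbitrarily small probability if $C_1$ is large, by Lemma \ref{lem:scale}. By Lemma \ref{lem:annuli} it occurs for fewer than $h/10$ of them. For infinitely many $h$ there are more than $h/3$ such levels, and \eqref{eq:goal} follows.
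\end{proof}

\subsubsection{Proof of Proposition \ref{prop:key}}

We shall attach to a chain side branches that raise $Z$ but are invisible to $X$ and $Y$. There will be exponentially many ways to do so, whereas the $Y$-chains have bounded total weight.

Fix a level $j$ and lengths $w\gg w_1\gg w_2\gg w_3\gg w_4$, all fixed small multiples of $\ell_j$. For a site $v$, let $b(v)$ be a ball of radius $w_4$ centered at a site nearest to $v+(w_3,8w_4^2)$. Let $b^+(v)$ be the concentric ball of radius $2w_4$. Let $\gamma$ be the path from $v$, followed for time $w_2^2$. Call $v$ \emph{quiet} if:
\begin{itemize}
\item[(Q1)] $\gamma$ avoids $b^+(v)$, every path from $b^+(v)$ joins $\gamma$, and up to the end of $\gamma$ all these paths and $\gamma$ stay in $B(v,w_1/2)$;
\item[(Q2)] every side branch of $\gamma$ has its basin in $B(v,2w)$ and has $X\le j-1$ and $Y\le j-2$.
\end{itemize}
Call $v$ \emph{charged} if it is quiet and some side branch of $\gamma$ has $Z\ge j-1$. Call it \emph{good} if it is quiet and
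\[
\PP(v\text{ is charged}\mid\text{the field outside }b(v))\ge c_1 .
\]
These events are determined by the field in $B(v,3w)$. Say that a level $i$ \emph{has a margin} if $\lim\rho_i(Z)/\rho_i(Y)\ge1+\epsilon$, and that it is \emph{tight} if $\lim\rho_i(X)/\rho_i(Y)\le1+\delta$. The following lemma is proved in Subsection \ref{sub:tech}.

\begin{lemma}\label{lem:good}
Given $\epsilon$, $p>0$ and $L$, one can choose $d$, $c_1>0$, $\delta>0$ and the lengths above, with $w\le\ell_j/L$, so that the following holds. If $j-d$ has a margin and $j$ is tight, then with probability at least $1-p$ all $w$-junctions in $B_{L\ell_j}$ are good, and no $X$-witness of level $j-3$ and diameter at most $4w$ meets $B_{L\ell_j}$.
\end{lemma}

\emph{Step 1: weights.} A $Y$-chain has a \emph{tie} at $j$ if $Y(u_j)<j$. Give it the weight $2^{-\#\text{ties}}$. By induction on $h$, the weights of the $Y$-chains with a given $v_0$ add up to at most one. By Lemma \ref{lem:mom}(b),
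\begin{equation}\label{eq:weight}
\EE\sum_{Y\text{-chains with }v_0\in B_{L\ell_0}}2^{-\#\text{ties}}\le C_L .
\end{equation}
For a $Y$-chain $\mathbf e$, let $I(\mathbf e)$ be the set of $j\in(-h,0)$ such that there is no tie at $j-1$ and $e_j$ has a side branch with $Z\ge j-1$.

With probability tending to one, no site of $B_{2L\ell_0}$ has $Y\ge j>Z$ with $-h\le j\le0$. Then a $Z$-chain in $B_{L\ell_0}$ is a $Y$-chain. It also has $I(\mathbf e)=\emptyset$. Indeed, without a tie at $j-1$ we have $Z(v_j)\ge j-1$, and a side branch with $Z\ge j-1$ would give $Z\ge j$ on $e_j$.

\emph{Step 2: many good heads and few ties.} Take $m\ge2m_0$ from Lemma \ref{lem:regular} with $\kappa=\epsilon/10$. Apply Lemma \ref{lem:good} with a radius so large that its ball contains $\cA_j^{2m}(0)$ and $w\le\ell_{j-3m}$. Its conclusion, restricted to $\cA_j^{2m}(0)$, is an event determined by the field in $\cA_j^{3m}(0)$. We take $p$ so small that, by Lemma \ref{lem:annuli}, around each $z\in\cZ$ it fails for fewer than $\epsilon h/10$ of the levels to which Lemma \ref{lem:good} applies. This fixes $d$ and $c_1$.

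Suppose that this event holds at $j$ and that $j-1$ is $m$-regular. Then $v_j\in\cA_j^{2m}(z)$. The site $u_{j-1}$ is $w$-old, since there is no small witness. The last site of $e_{j-1}$ is $w$-old, since its basin contains $v_{-h}$. So $v_j$ is a $w$-junction, and it is good.

Now choose $\kappa\le\epsilon/10$ with $2^\kappa<(1+c_1)^{\epsilon/(24m)}$, and take $m'$ from Lemma \ref{lem:regular} for $\kappa/3$. A tie at an $m'$-regular level $j$ gives a site with $X\ge j>Y$ whose basin is contained in $\cA_j^{m'}(z)$. This event is determined by the field in $\cA_j^{m'+m_0}(z)$. At a tight level its probability is as small as we wish, by Lemma \ref{lem:sparse}, if we decrease $\delta$. By Lemma \ref{lem:annuli}, for large $h$ all $Y$-chains in $B_{L\ell_0}$ then have at most $\kappa h$ ties, outside an event of exponentially small probability. The choice of $\delta$ depends only on $\epsilon$.

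Take $h$ in an infinite set for which $j-d$ has a margin for at least $3\epsilon h/4$ levels $j\in(-h,0)$. Remove the exceptional levels found above, and keep a subset with gaps of at least $6m$. We conclude that, outside an event of probability $Ce^{-h}$, every $Z$-chain in $B_{L\ell_0}$ is \emph{special} in the following sense. It is a $Y$-chain with $v_0\in B_{L\ell_0}$, with $I(\mathbf e)=\emptyset$ and with at most $\kappa h$ ties. Moreover there is a set $J(\mathbf e)$ of at least $\epsilon h/(24m)$ levels $j\in(-h,0)$ such that $v_j$ is good, there is no tie at $j-1$, and the balls $B(v_j,3w)$ are disjoint. Here $w$ and $b(v_j)$ are those of level $j$. We choose $J(\mathbf e)$ by any fixed rule.

\emph{Step 3: counting.} We claim that for each set $I$ of levels,
\begin{equation}\label{eq:count}
c_1^{|I|}\,\EE\sum_{\substack{\mathbf e\text{ special}\\ I\subset J(\mathbf e)}}2^{-\#\text{ties}}\le\EE\sum_{\substack{Y\text{-chains},\ v_0\in B_{L\ell_0}\\ I(\mathbf e)=I}}2^{-\#\text{ties}} .
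\end{equation}
Fix the sites $v_{-h}$ and $v_j$ for $j\in I$, and fix the number of ties. Condition on the field outside the balls $b(v_j)$, $j\in I$. Suppose that some contents of these balls produce a chain counted on the left with these data. As the balls $B(v_j,3w)$ are disjoint and the $v_j$ are good, the conditional probability that they are all charged is at least $c_1^{|I|}$. Consider any contents for which this happens.

Let $j\in I$. Originally $X=j$ on $e_j$. Also $Y=j-1$ on $e_j$, since there is no tie at $j-1$. The site $v_j$ is quiet for both the old and the new contents. So the path $\gamma$ from $v_j$ is unchanged, and by (Q2) it has $X=j$ and $Y=j-1$ in both cases. By (Q1), every site whose edge or spring may have changed drains into a side branch of $\gamma$. Therefore the streams of the chain, the values of $X$ and $Y$ on them and the selection of parents are unchanged. So are the basins of all the $u_i$, and those of the side branches of the $e_i$ with $i\notin I$. The same chain is thus a $Y$-chain with the same ties, and now $I(\mathbf e)=I$. Summing over the data proves \eqref{eq:count}.

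Sum \eqref{eq:count} over $I$ and use \eqref{eq:weight}. We obtain
\[
(1+c_1)^{\epsilon h/(24m)}\,2^{-\kappa h}\,\EE\,\#\{\text{special chains}\}\le C_L .
\]
By the choice of $\kappa$, the expected number of special chains is exponentially small. This gives \eqref{eq:goal} and proves Proposition \ref{prop:key}. \qed

\subsubsection{Proofs of the technical lemmas}\label{sub:tech}

It remains to prove Lemmas \ref{lem:sparse} and \ref{lem:good}.

\begin{proof}[Proof of Lemma \ref{lem:sparse}]
We may take $\delta\le1$, so that the scales of $X$ and $Y$ at level $j$ are comparable. We discard finitely many events of small probability. A site of $B_{L\ell_j}$ with $X\ge j>Y$ has in its basin the head $v$ of an $X$-stream of level $j$, with $Y(v)<j$. By Lemma \ref{lem:paths}(d), $v\in B_{L'\ell_j}$. By \eqref{eq:small}, for a small multiple $w$ of $\ell_j$, no $X$- or $Y$-witness of level $j-1$ and diameter at most $4w$ meets $B_{2L'\ell_j}$. So $v$ is a $w$-junction.

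By Lemmas \ref{lem:iso} and \ref{lem:paths}(b), for a time $\eta\ell_j^2$ the side branches of the path from $v$ have their basins in $B(v,2w)$. Hence they have $Y\le j-2$, and $X\ge j>Y$ holds at $\eta\ell_j^2$ sites of $B_{2L'\ell_j}$. Since $Y\sqsubset X$, the expected number of such sites is at most $C_{L'}(\delta+o(1))\ell_j^2$. Markov's inequality concludes.
\end{proof}

For Lemma \ref{lem:good} we must build, inside a small ball, a tree of high level on which $Z$ exceeds $Y$. This is the only place where the second part of (H2) is used. Write $\omega$ for the field.

\begin{lemma}\label{lem:plant}
Given $\epsilon,\eta,p>0$, there are $d$ and $C'$ with the following property. Let $b=B_{\eta\ell_j}$ and suppose that $j-d$ has a margin. Using the field in $b$ and independent randomness, one can resample some of the variables $\pi_u$, $u\in b$, to obtain a field $\omega'$ such that:
\begin{itemize}
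\item[(a)] the law of $\omega'$ has a density $f$ with respect to that of $\omega$, where $f$ depends only on the field in $b$ and $\EE f^2\le C'$;
\item[(b)] with probability at least $1-p$ there is a site $y$ such that, in $\omega'$, the basin of $y$ is contained in $b$, all resampled sites are in this basin and differ from $y$, and $Y(y)=j-2$, $Z(y)\ge j-1$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $i=j-d$. The parameters are chosen in order of appearance, so that each failure probability is a small fraction of $p$.

\emph{A site where $Z$ exceeds $Y$.} The number of sites of row $0$ in $B_{\ell_i}$ with $Y<i\le Z$ has mean at least $c\epsilon$ and bounded second moment. By Lemma \ref{lem:paths}(d), for some $L_1=L_1(\epsilon)$, with probability at least $c\epsilon^2$ there is such a site whose basin lies in $B_{L_1\ell_i}$. This event is local. If $d$ is large, we can make many independent trials side by side in $B_{\eta\ell_j/4}$, and with high probability one succeeds. Let $g$ be the leftmost site so obtained. It is determined by the negative rows of $b$.

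By \eqref{eq:small}, for a small multiple $w'$ of $\ell_j$, no $Y$- or $Z$-witness of level $i-3$ and diameter at most $4w'$ meets $b$. Then $g$ is $w'$-old. By Lemma \ref{lem:iso} it is $(w',\zeta)$-isolated, for a smaller multiple $\zeta$ of $\ell_j$. Thus:
\begin{equation}\label{eq:low}
\parbox{0.82\textwidth}{every tree of $\omega$ that does not contain $g$, and is rooted in $B(g,\zeta)$ at a nonnegative time, lies in $b$ and contains no $Y$-witness of level $i-3$.}
\end{equation}

\emph{Building blocks.} Consider the cells of Lemma \ref{lem:pick}(a) for level $i-q$ of $Y$. By Lemma \ref{lem:scale}, the part of $B(g,\zeta/2)$ above and to the right of $g$ has room for $c'(2+c)^q$ cells, where $c'$ does not depend on $q$. We arrange them in columns, with gaps between the cells of a column and corridors between the columns. Let $n_0=(d-1)2^{d+q}$. For large $q$ there is room for $8n_0$ cells, and with high probability the event of Lemma \ref{lem:pick}(a) occurs in at least $n_0$ of them. For each of the first $n_0$ such cells, the path of that lemma, continued from the top of the cell, is called a \emph{wire}. The wires and the path from $g$ are the \emph{marked} paths.

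We prescribe a polygonal route for each marked path. The route of $g$ is vertical and lies to the left of all cells. A wire moves through the gap above its cell to the corridor on the right, and climbs in its own vertical lane. Earlier wires take lanes further to the right. The routes avoid each other and the cells. Above the cells, and still inside $B(g,3\zeta/4)$, we run $n_0$ rounds. In each round two neighbouring marked paths are brought together and made to coalesce, while the others keep to their lanes. The pairs are specified below.

\emph{Steering.} By (H2) there is a bounded covariant function $\psi_u$, of $\pi_u$ and of finitely many $\beta$ variables on the row of $u$, with $\EE[\psi_u\mid\beta]=0$ and $\EE[\psi_u\xi_u]=1$. Indeed, approximate $\xi_u-\EE[\xi_u\mid\beta]$ in $L^2$ by a bounded local function, center it and normalize. To give a marked site $u$ the drift $\alpha$, resample $\pi_u$, given $\beta$, from its law weighted by $1+\alpha\psi_u$. Given the earlier rows, its step then has mean $\alpha$ and bounded moments. No other step and no spring is affected.

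Divide time into intervals of length $\eta_1\ell_j^2$. On each, use the constant drift that would bring the path back to its route at the end of the interval. By the maximal inequality with eighth moments, the probability that some path ever deviates by more than a constant times $\eta_1^{1/4}\ell_j$ is $O(\eta_1)$. To make two paths coalesce, bring their routes within distance $\eta_2\ell_j$ and suspend all drifts for time $\eta_2\ell_j^2$. By (H3) they coalesce with probability $1-O(\eta_2^{1/2})$. Meanwhile no marked path moves by more than $\eta_2^{1/4}\ell_j$, except with probability $O(\eta_2)$, and the routes are then resumed from the current positions. We choose $\eta_2$ small and then $\eta_1$. At any failure we stop resampling.

Each drift is $O(1/\ell_j)$ and is a function of the earlier rows of $\omega'$ in $b$. The density $f$ is the product of the factors $1+\alpha\psi_u$ over $O(\ell_j^2)$ distinct marked sites. On each row these factors are conditionally independent given $\beta$ and the past, with mean one and second moment $1+O(\ell_j^{-2})$. This proves (a).

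\emph{The order of the mergers.} Suppose that no failure occurs. In $\omega'$, the basin of the first site of a wire contains no resampled site and does not contain $g$. The same holds for every unmarked inflow of a later marked site. These basins are trees of $\omega$, so by \eqref{eq:low} they lie in $b$ and have $Y\le i-4$. Such inflows cannot raise a level above $i-3$, and cannot change a level that is at least $i-3$. So before the rounds, the wires have $i-q\le Y\le i-3$, and the path from $g$ has $Y\le i-1$ and $Z\ge i$. All these levels can be computed inside $b$.

Divide the wires, from left to right, into groups of size $2^{d+q}$, indexed by $s=i,\dots,j-2$. In group $s$, merge neighbours one pair at a time along a complete binary tree, until some path first reaches $Y\ge s$. This must happen, since the complete tree would reach level $i-q+(d+q)=j$. At that moment this path has $Y=s$ and the others in the group have $Y<s$. Let it absorb them one neighbour at a time. The group ends as a single path with $Y=s$.

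Since $Y\sqsubset Z$, this path also has $Z\ge s$ with probability tending to one; by (a) and the Cauchy--Schwarz inequality, events of vanishing probability for $\omega$ have vanishing probability for $\omega'$. Finally, let the path from $g$ absorb the groups $i,i+1,\dots,j-2$ in turn. Before meeting group $s$ it has $Y\le s-1$ and $Z\ge s$. Afterwards it has $Y=s$ and $Z\ge s+1$. Its position $y$ after the last round satisfies (b).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:good}]
Choose $w$ by \eqref{eq:small}, and then $N$ and $w_1$ by Lemma \ref{lem:iso}, so that the following event $\Omega_0$ has probability at least $1-p/2$. No $X$- or $Y$-witness of level $j-3$ and diameter at most $4w$ meets $B_{2L\ell_j}$. Every $w$-junction in $B_{L\ell_j}$ is $(w,w_1)$-isolated and is the coalescence site of two of $N$ given paths. Put $p_1=p/(10N^2)$.

Let $v$ be the coalescence site of one pair. It is determined by the earlier rows, so the field from its row on is independent of it. Choose $w_2,w_3,w_4$ small in this order. By Lemma \ref{lem:paths}(b) and (H3), condition (Q1) then holds with probability at least $1-p_1$. Apply Lemma \ref{lem:plant} in $b(v)$ with error $p_1$, which fixes $d$ and $C'$. By Lemma \ref{lem:sparse} and Cauchy--Schwarz, if $\delta$ is small, the site $y$ has $X(y)\ge j$ in $\omega'$ with probability at most $p_1$.

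Let $\Omega$ be the event that $\Omega_0$ holds, that $v$ is a $w$-junction in $B_{L\ell_j}$, and that none of these three failures occurs. On $\Omega$, every tree of $\omega$ that does not contain $v$, and is rooted in $B(v,w_1)$ no earlier than $v$, lies in $B(v,2w)$. So it has levels at most $j-4$ for both $X$ and $Y$. Hence $v$ is quiet in $\omega$.

On $\Omega$, $v$ is also charged in $\omega'$. Indeed, $\gamma$ is unchanged. A path from $b^+(v)$ either follows edges of $\omega$, or passes through $y\in b(v)$ and follows edges of $\omega$ from there. So (Q1) persists. One side branch of $\gamma$ lies on the path from $y$. Between $y$ and $\gamma$ this path receives only trees of $\omega$ of the kind just described. This side branch therefore has $X\le j-1$, $Y=j-2$ and $Z\ge j-1$, and its basin lies in $B(v,2w)$. The basins of the other side branches are trees of the same kind.

Let $\mathcal H$ be generated by $v$ and the field outside $b(v)$. The event $\Omega\cap\{\PP(\Omega\mid\mathcal H)<p_1\}$ has probability at most $p_1$. On the rest of $\Omega$, by Cauchy--Schwarz,
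\[
p_1^2\le\PP(v\text{ is charged in }\omega'\mid\mathcal H)^2\le C'\,\PP(v\text{ is charged in }\omega\mid\mathcal H).
\]
So $v$ is good with $c_1=p_1^2/C'$. Summing over the pairs, the total probability of failure is at most $p/2+4N^2p_1<p$.
\end{proof}

\end{document}
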